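\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,longtable}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Automorphism groups of parafermion VOAs: a uniform proof]
{Automorphism groups of parafermion vertex operator algebras: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam, Lin and Shimakura proved that the parafermion vertex operator algebra $K(\g,k)$
and the root system of $\g$ have the same automorphism group whenever $k\ge3$, or $k=2$
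and $\g$ is not simply laced. We give a short proof of their theorem, in which one
inequality, valid for all root systems, replaces their type-by-type estimates of
conformal weights.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra over $\C$ with Cartan subalgebra
$\h$ and root system $\Delta$, and let $k$ be a positive integer. In the simple affine
vertex operator algebra $V=L_{\widehat\g}(k,0)$, the vectors that commute with $\h$
form the parafermion vertex operator algebra $K=K(\g,k)$. This algebra is
$C_2$-cofinite \cite{ALY} and rational \cite{DR}, and its irreducible modules and
fusion rules are known \cite{DR,ADJR}.

Each automorphism of $\Delta$ induces an automorphism of $K$, and one would like to know
whether there are others. For $k\ge3$, it follows from \cite{DLWY} that there are none
when $\g=sl_2$, and the same was shown in \cite{W} when $\g=sl_3$. For $k=2$ and simply
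laced $\g$, the group was computed in \cite{LSY}, and extra automorphisms occur only in
type $E_8$. All other cases with $k\ge2$ were settled by Lam, Lin and Shimakura
\cite[Theorem 1.1]{LLS}. The purpose of this article is to give a short proof of their
result.

\begin{theorem}[See Theorem \ref{T:main}]\label{T:intro1}
Suppose that $k\ge3$, or that $k=2$ and $\g$ is not simply laced. Then the natural
homomorphism $\Aut(\Delta)\to\Aut(K(\g,k))$ is an isomorphism.
\end{theorem}

We keep the strategy of \cite{LLS}, which is to let $\Aut(K)$ act on the simple current
$K$-modules $M^\gamma$. These are indexed by $Q/kQ_L$, where $Q$ is the root lattice and
$Q_L$ is generated by the long roots. The difficulty is to recognize the modules attached
to roots from their conformal weights $\rho(M^\gamma)$. This occupies Sections 3 and 4 of
\cite{LLS}, where each type of root system is treated in coordinates, with the help of
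the Hamming code for $E_6$, $E_7$ and $E_8$. (For type $A$, the conformal weights have
since been computed in \cite{Ch}.) We use the following inequality instead.

\begin{theorem}[See Theorem \ref{T:key}]\label{T:intro2}
Let $m(\gamma)$ be the lowest conformal weight of a nonzero vector of charge
$\gamma\in Q$ in $V$. If $\gamma$ has minimal norm in $\gamma+kQ_L$, then
$\rho(M^\gamma)\ge m(\gamma)/2$.
\end{theorem}

Minimality gives $\langle\gamma,\alpha\rangle\le k$ for every root $\alpha$. This is
the classical description of the Voronoi cell of a root lattice (cf.\
\cite[Chapter 21]{CS}), and it is also familiar from the theory of maximal weights
\cite[\S12.6]{K}. The point is to sum it over at most $m(\gamma)$ roots adding up to
$\gamma$, which yields Theorem \ref{T:intro2} at once. Consequently $\rho(M^\gamma)<1$
only if $\gamma+kQ_L$ contains $0$ or a root.

The rest of the proof has two steps. First, an automorphism of $K$ determines an
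automorphism of $\Delta$. The idea of reading inner products from conformal weights
modulo $\Z$ comes from \cite{LLS}. We apply it to the short roots only and then recover
$\Delta$ as the set $\{\gamma\mid m(\gamma)=1\}$, so that no exception arises in type
$C_4$. Second, an automorphism that fixes all simple currents is trivial. In \cite{LLS}
this is deduced from the lifting theorem for simple current extensions \cite{S}; here it
is checked directly on generators. No result of \cite{LLS} is used. Apart from standard
facts on root systems and vertex operators, our only input is the description of the
simple currents in \cite{DR,ADJR}, on which \cite{LLS} also relies.

Section 2 contains the background on root systems and vertex operator algebras.
Theorem \ref{T:intro2} is proved in Section 3, and Theorem \ref{T:intro1} in Section 4.

\begin{center}
{\bf Notations}
\begin{small}
\begin{longtable}{ll}
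$\langle\cdot,\cdot\rangle$ & the invariant form on $\g$ for which long roots have norm
$|\alpha|^2=\langle\alpha,\alpha\rangle=2$.\\
$\alpha^\vee$, $x_\alpha$ & the coroot $2\alpha/|\alpha|^2$ and a nonzero root vector for
$\alpha\in\Delta$.\\
$\Aut(\Delta)$ & the group of isometries of $\R\Delta$ that preserve $\Delta$.\\
$r$, $\Delta_s$ & the lacing number of $\g$ and the set of roots of norm $2/r$.\\
$Q$, $Q_L$ & the lattices generated by all roots and by the long roots.\\
$V$, $K$ & the vertex operator algebras $L_{\widehat\g}(k,0)$ and $K(\g,k)$.\\
$V(\gamma)$, $m(\gamma)$ & the charge $\gamma$ subspace of $V$ and its lowest conformal
weight.\\
$M^\gamma$, $\rho(M^\gamma)$ & the $K$-module in \eqref{E:M} and its conformal weight.
\end{longtable}
\end{small}
\end{center}

\section{Preliminaries}

\subsection{Root systems and their isometries}
In this subsection, we prove two elementary lemmas; see \cite[Chapter III]{H} for the
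basic facts on root systems. We identify $\h$ with $\h^*$ by
$\langle\cdot,\cdot\rangle$. The elements of $\Delta_s$ are called short roots, so that
every root is both short and long if $r=1$. Since long roots are their own coroots, the
lattice $Q_L$ is even and $\langle Q,Q_L\rangle\subset\Z$. Hence
\[
q(\gamma+kQ_L)=\frac{|\gamma|^2}{2k}+\Z
\]
is a well-defined function on $Q/kQ_L$.

\begin{lemma}\label{L:roots}
The short roots generate $Q$, and $\alpha^\vee\in Q_L$ for every $\alpha\in\Delta$.
\end{lemma}

\begin{proof}
The Weyl group acts irreducibly on $\R\Delta$, so $\Delta_s$ spans $\R\Delta$. Given
$\alpha\in\Delta\setminus\Delta_s$, choose $\beta\in\Delta_s$ not orthogonal to $\alpha$.
Then $\langle\beta,\alpha^\vee\rangle=\pm1$, and the reflection in $\alpha$ sends $\beta$
to the short root $\beta\mp\alpha$. Thus $\alpha\in\Z\Delta_s$, which is the first
assertion. The second is the first applied to the dual root system, whose short roots
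are the long roots of $\Delta$.
\end{proof}

The hypothesis of Theorem \ref{T:intro1} is equivalent to
\begin{equation}\label{E:hyp}
k\ge2\quad\text{and}\quad rk\ge3.
\end{equation}

\begin{lemma}\label{L:isom}
Assume \eqref{E:hyp}.
\begin{enumerate}[{\rm (1)}]
\item The natural map $\Delta_s\to Q/kQ_L$ is injective.
\item Every automorphism $s$ of the group $Q/kQ_L$ that preserves $q$ and the image of
$\Delta_s$ is induced by an isometry of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A difference of two short roots has norm at most $8/r$, while a nonzero vector of
$kQ_L$ has norm at least $2k^2>8/r$.

(2) By (1), $s$ induces a permutation $\alpha\mapsto\alpha'$ of $\Delta_s$, and
$(-\alpha)'=-\alpha'$. Let $\alpha,\beta\in\Delta_s$. Since $s$ preserves
$q(a+b)-q(a)-q(b)$, we have
\[
r\langle\alpha',\beta'\rangle\equiv r\langle\alpha,\beta\rangle\pmod{rk\Z}.
\]
If $\beta=\pm\alpha$, the two sides are equal. Otherwise both are Cartan integers of
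non-proportional roots of the same length, so they lie in $\{0,\pm1\}$, and they are
equal because $rk\ge3$. Therefore $|\sum c_\alpha\alpha'|^2=|\sum c_\alpha\alpha|^2$
for all integers $c_\alpha$ $(\alpha\in\Delta_s)$. As $\Delta_s$ generates $Q$, the rule
$\sum c_\alpha\alpha\mapsto\sum c_\alpha\alpha'$ is a well-defined isometry of $Q$ onto
itself, and it induces $s$.
\end{proof}

\subsection{Vertex operator algebras and conjugate modules}
In this subsection, we list the general facts that we need; the terminology is that of
\cite{FHL,LL}. Let $U=\bigoplus_{n\ge0}U_n$ be a vertex operator algebra with
$U_0=\C\1$, and write $Y(u,z)=\sum_nu_nz^{-n-1}$.

For $\sigma\in\Aut(U)$ and a $U$-module $M$, let $M\circ\sigma$ be the space $M$ with the
vertex operators $Y_M(\sigma u,z)$. Conjugation by $\sigma$ preserves irreducibility,
conformal weights and fusion products. An irreducible module is a \emph{simple current}
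if its fusion product with every irreducible module is irreducible.

For $u,v,w\in U$ and $p,n\in\Z$, we have the skew symmetry
\begin{equation}\label{E:skew}
v_pu=\sum_{j\ge0}\frac{(-1)^{p+j+1}}{j!}L(-1)^ju_{p+j}v,
\end{equation}
and the following consequences of weak associativity and weak commutativity
\cite[Propositions 4.5.7 and 4.5.8]{LL}:
\begin{align}
u_pv_nw&\in\operatorname{span}\{(u_iv)_jw\mid i,j\in\Z\},\label{E:assoc}\\
u_pv_nw&\in\operatorname{span}\{v_iu_jw\mid i,j\in\Z\}.\label{E:comm}
\end{align}

By \cite{Li}, an invariant bilinear form on $U$ is determined by its value on
$(\1,\1)$, and so it is preserved by $\Aut(U)$. If $U$ is simple and $L(1)U_1=0$, then
$U$ has a non-degenerate invariant bilinear form.

\subsection{Parafermion vertex operator algebras and their simple currents}
In this subsection, we describe the $K$-modules that occur in $V=L_{\widehat\g}(k,0)$.
We identify $a\in\g$ with $a(-1)\1$, so that $V_0=\C\1$, $V_1=\g$ and $a_n=a(n)$. For
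$\gamma\in Q$, put
\begin{align}
V(\gamma)&=\{v\in V\mid h(0)v=\langle h,\gamma\rangle v\text{ for all }h\in\h\},\notag\\
M^\gamma&=\{v\in V(\gamma)\mid h(n)v=0\text{ for all }h\in\h,\ n>0\}.\label{E:M}
\end{align}
Then $K=M^0$ and $V=\bigoplus_{\gamma\in Q}V(\gamma)$. Let $M_\h(k,\gamma)$ be the
irreducible Heisenberg module of level $k$ and charge $\gamma$; its lowest conformal
weight is $|\gamma|^2/2k$. We have
\begin{equation}\label{E:dec}
V(\gamma)=M_\h(k,\gamma)\otimes M^\gamma
\end{equation}
as modules for $V(0)=M_\h(k,0)\otimes K$, a subalgebra with the same conformal vector as
$V$ (see \cite[Section 4]{DR}).

\begin{proposition}[\cite{DR,ADJR}]\label{P:sc}
\leavevmode
\begin{enumerate}[{\rm (1)}]
\item Each $M^\gamma$ is an irreducible $K$-module, and its isomorphism class depends
only on $\gamma+kQ_L$.
\item Unless $\g$ is of type $E_8$ and $k=2$, the map $\gamma+kQ_L\mapsto M^\gamma$ is an
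isomorphism from $Q/kQ_L$ onto the group $\Irr(K)_{sc}$ of isomorphism classes of simple
current $K$-modules under the fusion product.
\end{enumerate}
\end{proposition}

Our $M^\gamma$ is denoted by $M^{0,\gamma}$ in these papers. Part (1) is in
\cite[Section 4]{DR}. In (2), injectivity and the fusion rule are
\cite[Theorems 5.1 and 5.2]{ADJR}. For surjectivity, every irreducible $K$-module is some
$M^{\Lambda,\lambda}\subset L_{\widehat\g}(k,\Lambda)$ \cite[Theorem 5.1]{DR}, and it has
the same quantum dimension as $L_{\widehat\g}(k,\Lambda)$ \cite[Section 4]{ADJR}. If it
is a simple current, then by \cite{F} either $\Lambda=0$ or $\Lambda=k\Lambda_i$ for a
node $i$ of mark $1$. In both cases $M^{\Lambda,\lambda}\cong M^{0,\lambda-\Lambda}$
\cite[Section 4]{DR}.

The next lemma is a weak form of \cite[Theorem 2.1]{DW}. We include its short proof,
which is taken from \cite[Section 3]{DR}.

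\begin{lemma}\label{L:gen}
The vertex algebra $V(0)$ is generated by the vectors $x_\alpha(i)x_{-\alpha}$, where
$\alpha$ is a simple root and $i\in\Z$.
\end{lemma}

\begin{proof}
The vectors $x_{\pm\alpha}$, with $\alpha$ simple, generate $\g$. So $V$ is spanned by
monomials in their modes applied to $\1$. In a monomial of charge $0$, each $x_\alpha$
occurs as often as $x_{-\alpha}$. By \eqref{E:comm}, $V(0)$ is thus spanned by products
of operators $x_\alpha(p)x_{-\alpha}(n)$ applied to $\1$. By \eqref{E:assoc}, these
operators preserve the subalgebra generated by the vectors $x_\alpha(i)x_{-\alpha}$.
\end{proof}

Every $f\in\Aut(\Delta)$ is induced by an automorphism $\tilde f$ of $\g$ that stabilizes
$\h$, and $\tilde f$ is unique up to $\exp(\operatorname{ad}\h)$
\cite[Sections 14.2 and 16.5]{H}. Extended to $V$, it maps $M^\gamma$ onto $M^{f\gamma}$.
Since $\exp(h(0))$ is the identity on $K$ for $h\in\h$, restriction to $K$ gives a
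homomorphism $\varphi:\Aut(\Delta)\to\Aut(K)$, $f\mapsto\tilde f|_K$, and
\begin{equation}\label{E:phi}
M^\gamma\circ\varphi(f)^{-1}\cong M^{f\gamma}\qquad(\gamma\in Q).
\end{equation}

\section{Conformal weights of simple currents}

In this section, $\g$ and $k\ge1$ are arbitrary. Let $m(\gamma)\in\Z_{\ge0}$ be the lowest
conformal weight of $V(\gamma)$. From $V_0=\C\1$ and $V_1=\g$, we obtain
\begin{equation}\label{E:m}
m(\gamma)=0\iff\gamma=0,\qquad m(\gamma)=1\iff\gamma\in\Delta.
\end{equation}
By \eqref{E:dec},
\begin{equation}\label{E:rho}
\rho(M^\gamma)=m(\gamma)-\frac{|\gamma|^2}{2k}.
\end{equation}

\begin{theorem}\label{T:key}
If $\gamma\in Q$ has minimal norm in $\gamma+kQ_L$, then $\rho(M^\gamma)\ge m(\gamma)/2$.
\end{theorem}

\begin{proof}
For every root $\alpha$ we have $\alpha^\vee\in Q_L$ by Lemma \ref{L:roots}, so
\[
0\le|\gamma-k\alpha^\vee|^2-|\gamma|^2
=\frac{4k}{|\alpha|^2}\bigl(k-\langle\gamma,\alpha\rangle\bigr).
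\]
Thus $\langle\gamma,\alpha\rangle\le k$. The space $V_n$ is spanned by products of at most
$n$ negative modes of root vectors and elements of $\h$, applied to $\1$. Taking
$n=m(\gamma)$, we find roots $\alpha_1,\dots,\alpha_l$ with
$\gamma=\alpha_1+\dots+\alpha_l$ and $l\le m(\gamma)$. Hence
\[
|\gamma|^2=\sum_{i=1}^l\langle\gamma,\alpha_i\rangle\le k\,m(\gamma),
\]
and the assertion follows from \eqref{E:rho}.
\end{proof}

In particular, we recover \cite[Theorem 1.2]{LLS}.

\begin{corollary}\label{C:roots}
Let $k\ge2$, $t\in\{1,r\}$ and $\gamma\in Q$. The coset $\gamma+kQ_L$ contains a root of
norm $2/t$ exactly when $\rho(M^\gamma)=1-1/(tk)$.
\end{corollary}

\begin{proof}
By \eqref{E:m} and \eqref{E:rho}, $\rho(M^\alpha)=1-|\alpha|^2/2k$ for every root
$\alpha$, which gives one implication. Conversely, let $\rho(M^\gamma)=1-1/(tk)$, and
take $\gamma$ of minimal norm in its coset. Then $m(\gamma)<2$ by Theorem \ref{T:key},
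and $\gamma\ne0$ because $\rho(M^\gamma)\ne0$. So $\gamma$ is a root by \eqref{E:m}, and
$|\gamma|^2=2/t$ by \eqref{E:rho}.
\end{proof}

\section{Automorphism groups of parafermion vertex operator algebras}

In this section, we prove Theorem \ref{T:intro1}. We first show that an automorphism of
$K$ is determined by its action on the modules attached to roots.

\begin{lemma}\label{L:faithful}
Let $\sigma\in\Aut(K)$. If $M^\alpha\circ\sigma\cong M^\alpha$ for every simple root
$\alpha$, then $\sigma=\mathrm{id}$.
\end{lemma}

\begin{proof}
Let $\tau$ be the automorphism $\mathrm{id}\otimes\sigma$ of $V(0)=M_\h(k,0)\otimes K$.
By Lemma \ref{L:gen}, it is enough to show that $\tau$ fixes
$y=x_\alpha(1-n)x_{-\alpha}\in V(0)_n$ for every simple root $\alpha$ and every $n\ge0$.

The lowest weight space of $V(\alpha)$ is $\C x_\alpha$. Hence, for $u\in V(0)_n$, we have
$u_{n-1}x_\alpha=\chi(u)x_\alpha$ with $\chi(u)\in\C$, and $u_jx_\alpha=0$ for $j\ge n$.
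By \eqref{E:skew}, it follows that $x_\alpha(n-1)u=(-1)^n\chi(u)x_\alpha$. Moreover
$\chi(\tau u)=\chi(u)$, since $V(\alpha)\circ\tau\cong V(\alpha)$ by \eqref{E:dec} and the
assumption.

Let $(\cdot,\cdot)$ be a non-degenerate invariant bilinear form on $V$. It satisfies
$(a(j)v,w)=-(v,a(-j)w)$ for $a\in\g$. It pairs $V(\gamma)_n$ only with $V(-\gamma)_n$, so
it is non-degenerate on $V(0)_n$. For $u\in V(0)_n$, we obtain
\[
(u,y)=-(x_\alpha(n-1)u,x_{-\alpha})=(-1)^{n+1}\chi(u)\,(x_\alpha,x_{-\alpha}).
\]
Thus $(\tau u,y)=(u,y)$. Since $\tau$ preserves the invariant form on $V(0)$, we also have
$(\tau u,\tau y)=(u,y)$. Therefore $\tau y=y$.
\end{proof}

\begin{theorem}\label{T:main}
Suppose that $k\ge3$, or that $k=2$ and $\g$ is not simply laced. Then
$\varphi:\Aut(\Delta)\to\Aut(K(\g,k))$ is an isomorphism.
\end{theorem}

\begin{proof}
By Proposition \ref{P:sc}\,(2), we may identify $\Irr(K)_{sc}$ with $Q/kQ_L$. The group
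$\Aut(K)$ acts on it by the group automorphisms $M\mapsto M\circ\sigma^{-1}$. By
\eqref{E:phi}, $\varphi(f)$ acts as $f$. If $\varphi(f)=\mathrm{id}$, then $f$ fixes every
short root by Lemma \ref{L:isom}\,(1), and so $f=\mathrm{id}$ by Lemma \ref{L:roots}.
Hence $\varphi$ is injective.

Let $\sigma\in\Aut(K)$, and let $s$ be its action on $Q/kQ_L$. Since $s$ preserves
conformal weights, it preserves $q$ by \eqref{E:rho} and the image of $\Delta_s$ by
Corollary \ref{C:roots}. By Lemma \ref{L:isom}\,(2), $s$ is induced by an isometry $f$
of $Q$. For every $\gamma\in Q$ we then have $\rho(M^{f\gamma})=\rho(M^\gamma)$ and
$|f\gamma|^2=|\gamma|^2$, so $m(f\gamma)=m(\gamma)$ by \eqref{E:rho}. It follows from
\eqref{E:m} that $f\in\Aut(\Delta)$. Now $\varphi(f)^{-1}\sigma$ acts trivially on
$\Irr(K)_{sc}$, and Lemma \ref{L:faithful} gives $\sigma=\varphi(f)$.
\end{proof}

\end{document}
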